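\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\set}[1]{\{#1\}}

\title[The spectral diameter of Grassmannians: short proofs]{Short proofs of two theorems on the spectral diameter of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alizadeh, Atallah, Cant and Shang proved that the spectral diameter of $\Gr(2,n)$ is finite for $n$ prime, under a condition on the characteristic, and that the spectral diameter of $\Gr(2k,2n)$ is infinite in characteristic zero. We deduce the first result from the irreducibility of one polynomial, and the second from the flow of one quadratic Hamiltonian. The second argument also works in every odd characteristic.
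\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed monotone symplectic manifold and $\F$ a field. Floer theory assigns a number $c(a,G)$ to each Hamiltonian $G$ and each nonzero quantum cohomology class $a$; see \cite{Vit,Sch,Oh}. The \emph{spectral norm}
\[
  \gamma(G)=-c(1,G)-c(1,\bar G),\qquad \bar G_t=-G_{1-t},
\]
defines a pseudometric on the universal cover of $\mathrm{Ham}(M)$, and $\sup_G\gamma(G)$ is the \emph{spectral diameter} of $M$ over $\F$.\footnote{We use the cohomological sign conventions of \cite{AACS}. The properties of $c$ that we need are stated in Appendix \ref{sec:floer} as \ref{F-zero}--\ref{F-lag}.} It is finite for projective spaces \cite{EP03}. It can be infinite when there are several distinct Calabi quasimorphisms, as happens for $S^2\times S^2$ \cite{ElP} and for the quadric $\Gr(2,4)$ \cite{Kaw}.

Alizadeh, Atallah, Cant and Shang \cite{AACS} showed that both behaviors occur in infinite families of complex Grassmannians. We give shorter proofs of their main theorems. The first is \cite[Theorems 2 and 3]{AACS}, stated with an explicit bound.

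\begin{theorem}\label{thm:finite}
Let $n$ be prime and let $\F$ have characteristic $p$. Suppose either that $p=0$, or that $p\ne 0,n$ and $\set{p,-1}$ generates $(\Z/n\Z)^\times$. Then the spectral diameter of $\Gr(2,n)$ over $\F$ is at most $3$.
\end{theorem}

In characteristic zero, the second is \cite[Theorem 4]{AACS}.

\begin{theorem}\label{thm:infinite}
Let $1\le k<n$. The spectral diameter of $\Gr(2k,2n)$ is infinite over every field $\F$, except possibly when $\operatorname{char}\F=2$ and $n$ is a power of $2$. More precisely, outside this case the Hamiltonian $H$ of \eqref{eq:H} satisfies
\[
  \gamma(mH)\ge m\Big(\frac13-\frac1{2n}\Big)\ge\frac m{12}\qquad\text{for all integers }m\ge1.
\]
\end{theorem}

The main simplification concerns Theorem \ref{thm:infinite}. The proof in \cite{AACS} uses two disjoint Lagrangians with nonzero Floer cohomology: the quaternionic Grassmannian and the Gelfand--Cetlin torus. The torus is the difficult one. It requires the Gelfand--Cetlin system, a disk potential computed by toric degeneration \cite{NNU,Cas}, and a local system at a critical point of that potential. We keep the first Lagrangian and replace the second by the solution of a linear differential equation. No holomorphic disk is counted, and no result of \cite{AACS} is assumed.

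\subsection{Background}

We scale the standard symplectic form on $\Gr(r,N)$ so that a line has area $1$. The minimal Chern number is $N$. The ring $\QH^*=H^*(\Gr(r,N);\F)\otimes\F[q^{-1},q]$ is graded by complex degree, with $\deg q=N$, and all products below are quantum products.

Let $\Lambda$ be the ring of symmetric polynomials in $z_1,\dots,z_r$ over $\F$, and let $h_j\in\Lambda$ be the sum of all monomials of degree $j$. Our only input on the quantum product is the presentation of Siebert and Tian \cite{ST}, which holds over $\Z$ \cite{Buch} and hence over $\F$:
\begin{equation}\label{eq:presentation}
  \QH^*\simeq\Lambda[q^{-1},q]\big/\big(h_{N-r+1},\dots,h_{N-1},\,h_N+(-1)^rq\big).
\end{equation}
Here $x=z_1+\dots+z_r$ corresponds to the hyperplane class in $H^2(\Gr(r,N);\F)$.

\subsection{The case of $\Gr(2,n)$}

For $r=2$ the last relation in \eqref{eq:presentation} eliminates $q$, and only one relation remains. Showing that it is irreducible gives:

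\begin{lemma}\label{lem:domain}
Under the hypotheses of Theorem \ref{thm:finite}, if $\F$ is $\Q$ or $\Z/p\Z$, then $\QH^*(\Gr(2,n);\F)$ is an integral domain.
\end{lemma}

Theorem \ref{thm:finite} then follows by the argument of Entov and Polterovich \cite{EP03}, as it does in \cite{AACS}. The use of Galois orbits of roots of unity is also taken from \cite{AACS}; see \cite{GG} for earlier work. Applying it directly to the relation removes the Pieri calculations, the tridiagonal determinant and the passage from positive characteristic to characteristic zero.

\subsection{The case of $\Gr(2k,2n)$}

Identify a plane $P\in M=\Gr(2k,2n)$ with the orthogonal projection $A$ of $\C^{2n}$ onto $P$. Fix an antilinear isometry $J$ of $\C^{2n}$ with $J^2=-1$, and write $V'=JVJ^{-1}$ for any matrix $V$. Thus $A'$ is the projection onto $JP$. Define\footnote{Up to scale, $A-A'$ is the moment map of the compact symplectic group $\mathrm{Sp}(n)$. That is why it is conserved in \S\ref{sec:proof-orbits}; compare the collective Hamiltonians of \cite{GS}.}
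\begin{equation}\label{eq:H}
  H(A)=\tfrac1{12}\tr\big((A-A')^2\big)=\tfrac16\big(2k-\tr(AA')\big).
\end{equation}
Then $H\ge0$, and $L=H^{-1}(0)=\set{P:JP=P}$ is the Grassmannian of quaternionic $k$-planes in $\mathbf{H}^n$. We need three facts. The first is also an ingredient of \cite{AACS}.

\begin{lemma}\label{lem:L}
The submanifold $L$ is a monotone spin Lagrangian with minimal Maslov number $4n$. Over any field, $H^2(L;\F)=0$ and $\QH^*(L;\F)\ne0$.
\end{lemma}

\begin{lemma}\label{lem:orbits}
Every $1$-periodic orbit of $H$ is constant, and every critical value of $H$ lies in $\frac13\Z$.
\end{lemma}

\begin{lemma}\label{lem:powers}
Unless $\operatorname{char}\F=2$ and $n$ is a power of $2$, the class $x$ is not nilpotent in $\QH^*(M;\F)$.
\end{lemma}

The idea is as follows. Since $x$ vanishes near the minimum set of $H$, the number $c(x,H)$ is positive, and Lemma \ref{lem:orbits} forces it to be at least $1/3$. So $c(x^m,mH)\ge m/3$, whereas $c(x^m,0)\le m/2n$ for degree reasons. By the triangle inequality, $-c(1,-mH)$ must make up the difference. The Lagrangian $L$ ensures that the other term of $\gamma(mH)$ is nonnegative.

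In the language of \cite{EP09}, this shows that $L$ is heavy but not superheavy for the unit. It agrees with the expectation in \cite{BSV} that the skeleton of a divisor complement sees only the generalized zero eigenspace of quantum multiplication by $c_1$. Non-nilpotence of a degree two class also appears in the work of Jo and Kang \cite{JK}, who compute the relative symplectic cohomology of circle bundles around smooth divisors. They deduce, in particular, that $\Gr(r,N)$ has infinite spectral diameter over $\Z$ when $N\ge4$.\footnote{Infinite diameter over $\Z$ does not imply infinite diameter over a field, as $\C P^2$ shows \cite{KS}.}

\subsection{Further questions}

It is asked in \cite{AACS} whether the spectral diameter of a Grassmannian is infinite whenever its quantum cohomology is not a graded field. Theorem \ref{thm:infinite} confirms this for $\Gr(2k,2n)$, apart from one case.

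\begin{question}
Is the spectral diameter of $\Gr(2k,2n)$ infinite in characteristic $2$ when $n$ is a power of $2$?
\end{question}

\section{Proofs of the lemmas and theorems}

\subsection{Proof of Lemma \ref{lem:domain}}

Write $z,w$ for the two variables. By \eqref{eq:presentation}, the nonzero ring $\QH^*$ is obtained from $\Lambda/(h_{n-1})$ by inverting $h_n=-q$. Since $\Lambda=\F[z+w,zw]$ is a unique factorization domain, it suffices to prove that $h_{n-1}$ is irreducible in $\Lambda$.

As $n$ is prime and $p\ne n$, the algebraic closure of $\F$ contains a primitive $n$th root of unity $\zeta$, and
\[
  h_{n-1}=\frac{z^n-w^n}{z-w}=\prod_{j\in(\Z/n\Z)^\times}(z-\zeta^jw)
\]
is a product of distinct linear factors. A nonconstant divisor $g\in\Lambda$ is therefore a scalar multiple of $\prod_{j\in S}(z-\zeta^jw)$ for some nonempty set $S$. The symmetry of $g$ gives $S=-S$. The coefficients of $g$ lie in $\F$, so $\set{\zeta^j:j\in S}$ is Galois invariant. For $p>0$ this gives $pS=S$, and for $p=0$ it makes $S$ invariant under all units, by irreducibility of the cyclotomic polynomial. In both cases $S=(\Z/n\Z)^\times$, so $g$ is a scalar multiple of $h_{n-1}$.\hfill$\square$

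\subsection{Proof of Theorem \ref{thm:finite}}

A Floer cocycle representing the unit over the prime field of $\F$ also represents it over $\F$. Extending scalars therefore cannot decrease $c(1,G)$, and cannot increase $\gamma$. So we may assume that $\F$ is $\Q$ or $\Z/p\Z$. By Lemma \ref{lem:domain}, $\QH^0$ is a finite-dimensional domain over $\F$, hence a field.

Let $d=2(n-2)$ be the complex dimension, and let $b\in\QH^d$ be nonzero. Then $q^{-d}b^n$ is a nonzero element of $\QH^0$, so $b$ has an inverse, of degree $-d$. A term $q^j\alpha$ of $b^{-1}$ has $nj=-d-\deg\alpha\ge-2d>-4n$, so $j\ge-3$. By \ref{F-zero} and \ref{F-triangle}, every Hamiltonian $G$ satisfies
\[
  c(1,G)\ge c(b,G)+c(b^{-1},0)\ge c(b,G)-3.
\]
Taking the supremum over $b$ and using \ref{F-dual} gives $-c(1,\bar G)\le c(1,G)+3$, that is, $\gamma(G)\le3$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:L}}

The submanifold $L$ is the fixed set of the antisymplectic involution $A\mapsto A'$, so it is Lagrangian. It carries a Morse function whose descending manifolds are the quaternionic Schubert cells, so all its indices are divisible by $4$. Hence $L$ is simply connected and $H^2(L;\F)=0$ for every $\F$; in particular $L$ is spin. The map $\pi_2(M)\to\pi_2(M,L)$ is onto, so $L$ is monotone with minimal Maslov number $2\cdot2n$.

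The pearl complex computing $\QH^*(L;\F)$ is freely generated by the critical points over $\F[\lambda^{-1},\lambda]$, where $\lambda$ has real degree $4n$ \cite{BC09,BC12}. It lies in even real degrees, so its differential vanishes.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:orbits}}\label{sec:proof-orbits}

For a Hermitian matrix $X$, the function $A\mapsto\tr(XA)$ has Hamiltonian vector field $2\pi i[X,A]$.\footnote{The sign depends on conventions and plays no role. To check the constant, take $M=\C P^1$ and $X=\mathrm{diag}(1,0)$: the function has range $[0,1]$ and the flow has period $1$, as required for a sphere of area $1$.} If $V$ is Hermitian then $\tr(AV')=\overline{\tr(A'V)}=\tr(A'V)$, so $dH_A(V)=-\frac13\tr(A'V)$. Hamilton's equation for $H$ is therefore
\[
  \dot A=\tfrac{2\pi i}3[A,A'].
\]
Conjugation by $J$ changes the sign of $i$ and exchanges $A$ with $A'$, so it preserves the right hand side. Thus $A$ and $A'$ have the same velocity, and $B=A-A'$ is constant along each orbit. Since $[A,A']=[B,A]$, we obtain
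\[
  A(t)=e^{2\pi itB/3}A(0)e^{-2\pi itB/3}.
\]
The eigenvalues $b_j$ of $B$ lie in $[-1,1]$, because $B$ is a difference of orthogonal projections. In an eigenbasis of $B$, the time-one flow multiplies the $(j,l)$ entry of $A(0)$ by $e^{2\pi i(b_j-b_l)/3}$, which equals $1$ only if $b_j=b_l$. Hence $A(1)=A(0)$ forces $[B,A(0)]=0$, and the orbit is constant.

At a critical point we have $[A,A']=0$, so $AA'$ is the projection onto $P\cap JP$. This subspace is $J$-invariant, hence quaternionic, hence of even complex dimension. So $\tr(AA')$ is even, and $H(A)\in\frac13\Z$ by \eqref{eq:H}.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:powers}}

We evaluate at roots of unity, as in \cite{Rie,GG,AACS}. Put $r=2k$ and $N=2n$, and factor $1-t^N=\prod_{i=1}^N(1-\zeta_it)$ over the algebraic closure $\overline\F$. By hypothesis $N$ is not a power of the characteristic, so we can order the roots with $\zeta_1\ne\zeta_N$. Exchanging these two if necessary, we have $\zeta_1+\dots+\zeta_r\ne0$. Now
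\[
  \sum_{j\ge0}h_j(\zeta_1,\dots,\zeta_r)t^j=\prod_{i\le r}\frac1{1-\zeta_it}=(1+t^N+t^{2N}+\cdots)\prod_{i>r}(1-\zeta_it).
\]
The last product has degree $N-r$, so $h_j$ evaluates to $0$ for $N-r<j<N$ and to $1$ for $j=N$. By \eqref{eq:presentation}, the substitution $z_i\mapsto\zeta_i$, $q\mapsto-1$ defines a ring homomorphism $\QH^*\to\overline\F$ which does not kill $x$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:infinite}}

We first show that
\begin{equation}\label{eq:gap}
  c(x,H)\ge\tfrac13.
\end{equation}
Choose $\delta>0$ so that $\set{H<2\delta}$ lies in a tubular neighborhood of $L$, and a Morse function $f$ with $H-\delta\le f\le H$. Then $\set{f<\delta}$ lies in the same neighborhood, on which $x$ vanishes because $H^2(L;\F)=0$. For small $s>0$ we have $sf\le sH\le H$, so \ref{F-mono} and \ref{F-morse} give
\[
  c(x,H)\ge c(x,sf)\ge s\delta>0.
\]
By Lemma \ref{lem:orbits} and \ref{F-spec}, $c(x,H)\in\frac13\Z$. This proves \eqref{eq:gap}.

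By Lemma \ref{lem:powers}, $x^m\ne0$ for all $m\ge1$. A term $q^j\alpha$ of $x^m$ has $2nj=m-\deg\alpha\le m$. Using \ref{F-zero}, then \ref{F-triangle} $m$ times, and then \eqref{eq:gap}, we obtain
\[
  \frac m{2n}\ge c(x^m,0)\ge m\,c(x,H)+c(1,-mH)\ge\frac m3+c(1,-mH).
\]
Since $H$ vanishes on $L$, Lemma \ref{lem:L} and \ref{F-lag} give $c(1,mH)\le0$. Therefore
\[
  \gamma(mH)=-c(1,mH)-c(1,-mH)\ge m\Big(\frac13-\frac1{2n}\Big),
\]
which is at least $m/12$ because $n\ge2$.\hfill$\square$

\appendix

\section{Review of spectral invariants}\label{sec:floer}

Let $M$ be closed and monotone, of complex dimension $d$, with $\omega(\pi_2(M))=\Z$. For a nondegenerate Hamiltonian $G$, the Floer cochain complex is spanned over $\F$ by capped $1$-periodic orbits. The action of a capped orbit is the integral of $G$ along the orbit plus the area of the capping. Orientations are chosen so that the differential increases action and $q$ raises action by $1$.

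Identify $\QH^*$ with Floer cohomology as in \cite{PSS}. The level of a cochain is the least action of an orbit appearing in it, and $c(a,G)$ is the supremum of the levels of the cocycles representing $a$. This extends to all $G$ by continuity. In terms of the homological invariant $c^{\mathrm{hom}}$ of \cite{EP03,LZ}, one has $c(a,G)=-c^{\mathrm{hom}}(\mathrm{PD}(a),\bar G)$.

The following hold over any field, for nonzero homogeneous classes $a,b$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F-zero} \emph{Normalization.} The number $c(a,0)$ is the least exponent of $q$ occurring in $a$.

\item\label{F-mono} \emph{Monotonicity.} If $G\le K$ then $c(a,G)\le c(a,K)$.

\item\label{F-spec} \emph{Spectrality.} The number $c(a,G)$ is the action of a capped $1$-periodic orbit, also when $G$ is degenerate. In particular, if $G$ is autonomous and all its $1$-periodic orbits are constant, then $c(a,G)$ is a critical value of $G$ plus an integer.

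\item\label{F-triangle} \emph{Triangle inequality.} If $ab\ne0$ then $c(ab,G\#K)\ge c(a,G)+c(b,K)$, where $G\#K$ generates the composition of the two flows. Note that $G\#0=G$, and that $sG\#tG=(s+t)G$ for autonomous $G$.

\item\label{F-dual} \emph{Duality.} One has $-c(1,\bar G)=\sup_bc(b,G)$, where $b$ ranges over the classes in $\QH^d$ whose $q^0$ term is nonzero.

\item\label{F-morse} \emph{Small Morse functions.} If $f$ is Morse and $a\in H^*(M;\F)$ restricts to zero on $\set{f<\delta}$, then $c(a,sf)\ge s\delta$ for all sufficiently small $s>0$.

\item\label{F-lag} \emph{Lagrangian control.} Let $L$ be a closed connected monotone spin Lagrangian with minimal Maslov number at least $2$ and $\QH^*(L;\F)\ne0$. If $G$ vanishes on $L$, then $c(1,G)\le0$.
\end{enumerate}

For \ref{F-zero}--\ref{F-triangle} see \cite{Oh} and \cite[\S12.4]{MS}, and \cite{LZ} for general coefficients. Property \ref{F-dual} is \cite[Lemma 2.2]{EP03}; see \cite{Ush} for arbitrary fields.

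Property \ref{F-morse} comes from the identification, for small $s$, of the Floer complex of $sf$ with the Morse complex of $f$ tensored with $\F[q^{-1},q]$; see \cite{HS,PSS,Oh}. A critical point $y$ has action $sf(y)$, and a class vanishing on $\set{f<\delta}$ is represented by a Morse cocycle involving only critical points with $f(y)\ge\delta$.

Property \ref{F-lag} goes back to \cite{Alb,BC09,EP09}. In the stated generality it follows from \cite[\S\S1.1--1.2]{LZ}, where the Lagrangian spectral invariant $\ell_+$ is shown to satisfy $\ell_+(K)\le c^{\mathrm{hom}}([M],K)$, and $\ell_+(K)=0$ whenever $K$ vanishes on $L$. Apply these with $K=\bar G$.

\end{document}
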